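\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\vmax}{\bar v}
\newcommand{\regret}{\mathrm{Regret}}
\newcommand{\viol}{\mathrm{Viol}}
\newcommand{\ppad}{$\mathsf{PPAD}$}

\newtheorem{theorem}{Theorem}
\newtheorem*{informal}{Theorems \ref{thm:budget} and \ref{thm:roi} (Informal)}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{definition}[lemma]{Definition}

\title{A Short Proof that Joint No-Regret Bidding Is Intractable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yang, Kumar and Kroer showed that, in repeated second-price auctions with \textit{i.i.d.}\ items, it is \ppad-hard to keep the regret and the constraint violation of all pacing bidders small at once. Their result covers budgets and return-on-investment targets, in both a stochastic and a fluid setting. We give a short proof of all four cases at full strength.

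The proof is one direct reduction from threshold games. We run the bidding dynamic on a market with finitely many item types, solve each bidder's hindsight knapsack greedily, and show that the greedy cutoffs solve the game. The argument needs no strong convexity, no notion of market equilibrium, and no earlier hardness result about auctions.
\end{abstract}

\section{Introduction}

Advertisers in internet auctions often hand their bidding to software that multiplies each value by a \emph{pacing multiplier}, tuned over time to meet a budget or a return-on-investment (ROI) target. For one bidder facing \textit{i.i.d.}\ competition, simple updates have sublinear regret~\cite{bg,blm}. When every bidder adapts, the competition is no longer \textit{i.i.d.}, and Gaitonde et al.~\cite{gaitonde} left open whether all bidders can still have vanishing regret.

Yang, Kumar and Kroer~\cite{ykk} proved that no efficient dynamic achieves this. Their proof, the only one we know, passes through equilibrium computation. They mix a continuous distribution into a hard market to make the dual losses strongly convex, deduce that the multipliers have low variance, and extract an approximate fluid equilibrium. They then check that the hard instances of Liu~\cite{liu} and of Li and Tang~\cite{lt} survive the mixing, discretize the distribution, and transfer the conclusion from fluid to random items. This chain is built once for each kind of constraint, and for ROI targets it also requires truncating prices and capping multipliers. We therefore ask:
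\begin{quote}
\textit{Is there a single elementary argument that proves the impossibility for both kinds of constraint?}
\end{quote}

\subsection{Our Contributions}

\paragraph{Regret pays for departures from greedy.}
In hindsight, a bidder faces a knapsack problem. The greedy solution buys items in increasing order of price per unit of value, up to a \emph{cutoff}. A one-line exchange inequality charges every departure from this solution to regret and constraint violation (Lemma~\ref{lem:greedy}). It holds for each realized run, so random and fluid items are treated together.

\paragraph{One reduction for both constraints.}
We build a market in which the cutoffs obey the rules of a given threshold game. This yields the main result of~\cite{ykk}.

\begin{informal}
Fix $\varepsilon>0$. A polynomial-time dynamic that keeps the expected regret and constraint violation of each of $n$ bidders below $T/n^{\varepsilon}$ over $T$ auctions would give a randomized polynomial-time algorithm for all of \ppad.
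\end{informal}

The ROI case needs only one additional lemma, and unbounded multipliers need no separate treatment. Apart from the inequalities of Markov and Chebyshev, the only result we use without proof is the \ppad-hardness of threshold games.

\subsection{Related Work}

\paragraph{Impossibility of joint no-regret.}
The theorems are due to~\cite{ykk}, and we keep several of their ideas. They observed that low regret ties a multiplier to its hindsight optimum, and Lemma~\ref{lem:greedy} is a primal form of their regret decomposition, applied to Dantzig's greedy solution~\cite{dantzig}. Our small menu items and our gift item are finite counterparts of their two regularizers. Padding with extra bidders, and adding a multiple of the violation to the regret before applying Markov's inequality, also come from their proof.

\paragraph{Hardness of pacing equilibria.}
Pacing equilibria~\cite{conitzer} are \ppad-hard to approximate under budgets~\cite{ckk,cl,liu} and under ROI targets~\cite{lt}. Our edge, floor and ceiling items are the gadget by which Li and Tang~\cite{lt} encode the threshold games of Papadimitriou and Peng~\cite{pp}. Li and Tang also simulate reserve prices by auxiliary bidders, in equilibrium. We use a different, one-item gadget for this purpose, which works along an arbitrary low-regret run.

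\paragraph{Dynamics that need not converge.}
Anagnostides et al.~\cite{agps} analyze gadgets that are correct in most rounds under time-averaged ROI constraints, and obtain $\mathsf{NP}$-hardness for welfare and revenue. On the positive side, Afiouni and Kroer~\cite{ak} give market conditions under which pacing dynamics converge.

\section{Preliminaries}

\paragraph{Repeated auctions.}
We use the model of~\cite{ykk}. There are $n$ bidders, $T$ rounds, and a distribution $F$ of value vectors in $[0,\vmax]^n$, where $\vmax$ is a constant. At the start of round $t$, a \emph{dynamic} chooses a multiplier $\alpha_{i,t}$ for each bidder $i$. The dynamic may be centralized and randomized, and it knows the instance and the past. On an item with value vector $\vec v$, bidder $i$ bids $\alpha_{i,t}v_i$. The item is divided arbitrarily among the highest bidders, who pay the second-highest bid per unit.

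Either all bidders are \emph{utility maximizers}, with per-round budgets $\rho_i$ and multipliers in $[0,1]$, or all are \emph{value maximizers}, with ROI targets $r_i$ and multipliers in $(1/r_i,\infty)$. (The range $[0,1]$ contains the range $[\rho_i/\vmax,1]$ used in~\cite{ykk}.)

\paragraph{The stochastic and fluid settings.}
Our distribution $F$ will be uniform on a list of $m$ value vectors, called \emph{types}, whose nonzero members are distinct. A \emph{lot} is a pair $k=(e,t)$ of a type and a round, and it has a \emph{mass} $\omega_k$. In the stochastic setting, one type is drawn independently in each round after the multipliers are chosen; its lot has mass $1$ and the others have mass $0$. In the fluid setting, every lot is auctioned and has mass $1/m$. For a set $S$ of rounds, we write
\[
\omega_e(S)=\sum_{t\in S}\omega_{(e,t)},\qquad\text{and we put}\qquad \tau=T/m.
\]

\paragraph{Regret and violation.}
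Fix a bidder and a run, and drop the bidder's index. For a lot $k$ of round $t$, let $v_k$ be the bidder's value, let the \emph{price} $d_k$ be the highest competing bid, and let $x_k\in[0,1]$ be the bidder's share. The bidder pays $d_k$ per unit. It has $x_k=1$ if $\alpha_tv_k>d_k$, and $x_k=0$ if $\alpha_tv_k<d_k$. Define rewards, loads and a capacity by
\[
(f_k,\ a_k,\ b)=
\begin{cases}
(v_k-d_k,\ \ d_k,\ \ \rho T)&\text{for a budget},\\
(v_k,\ \ rd_k-v_k,\ \ 0)&\text{for an ROI target}.
\end{cases}
\]
Write $f(y)=\sum_k\omega_kf_ky_k$ and $a(y)=\sum_k\omega_ka_ky_k$. A set of lots, identified with a $0/1$ vector $y$, is \emph{feasible} if $a(y)\le b$. In both settings, the regret and the constraint violation of~\cite{ykk} are
\[
\regret=\max_{y\text{ feasible}}f(y)-f(x),\qquad \viol=(a(x)-b)_+ .
\]
The empty set is feasible, so $\regret\ge-\vmax T$ in every run.

\paragraph{Threshold games.}
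A threshold game~\cite{pp} is a directed graph $(V,E)$ without loops. A vector $\xi\in[0,1]^V$ is a \emph{$\kappa$-equilibrium} if, for every node $j$,
\[
\sum_{(i,j)\in E}\xi_i>\tfrac12+\kappa\implies\xi_j\le\kappa,
\qquad\quad
\sum_{(i,j)\in E}\xi_i<\tfrac12-\kappa\implies\xi_j\ge1-\kappa .
\]

\begin{fact}[{\cite[Theorem 4.23]{dfhm}}]\label{fact:threshold}
For every constant $\kappa\in(0,1/6)$, finding a $\kappa$-equilibrium is \ppad-complete, even if all in-degrees and out-degrees are at most two.
\end{fact}

\section{A Greedy Regret Lower Bound}\label{sec:greedy}

Fix a bidder and a run. Discard the lots with $\omega_kv_k=0$, on which the bidder gains and pays nothing. Sort the rest by increasing \emph{ratio} $d_k/v_k$. As a prefix of this order grows, neither its total price nor its quotient of total price by total value decreases. Hence, under either constraint, every prefix of a feasible prefix is feasible.

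Let $y$ be the longest feasible prefix. The bidder's \emph{cutoff} $\theta$ is the ratio of the next lot, or $\infty$ if there is none. For every $z\ge0$,
\begin{equation}\label{eq:cutoff}
\theta>z\iff\text{the set of lots with ratio at most $z$ is feasible}.
\end{equation}

\begin{lemma}\label{lem:greedy}
Suppose that $\theta\in[1/4,1]$ and, for a value maximizer, that $r\ge8$. Then
\[
\sum_k\omega_k\,|x_k-y_k|\,|\theta v_k-d_k|\ \le\ Z:=\regret+3\,\viol+\vmax .
\]
In particular, $Z\ge0$.
\end{lemma}

\section{Impossibility under Budgets}\label{sec:budget}

Our complexity assumption is that of~\cite{ykk}: no randomized polynomial-time algorithm solves a \ppad-hard problem with probability at least $2/3$. The next theorem is their budget theorem, with their absolute constant $C$ equal to $1$.

\begin{theorem}\label{thm:budget}
Make the assumption above, and consider either the stochastic or the fluid setting. Fix $\varepsilon\in(0,1)$, $N_0\in\mathbb N$, a polynomial $q(n)=\Omega(n)$, and a polynomial-time dynamic $\mathcal A$. Then there is an instance with $n\ge N_0$ utility maximizers and $T=\lceil q(n)\rceil$ rounds in which some bidder $i$ has
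\[
\E[\regret_i]>T/n^{\varepsilon}\qquad\text{or}\qquad\E[\viol_i]>T/n^{\varepsilon}.
\]
\end{theorem}

We describe the reduction and state its steps here. The proofs are in Appendix~\ref{app:budget}.

\paragraph{The market.}
Take a threshold game with $s$ nodes and all in-degrees and out-degrees at most two. Let $\delta>0$ be a sufficiently small absolute constant such that $1/(3\delta)$ is an integer. Unless stated otherwise, $O(\cdot)$ hides absolute constants that do not depend on $\delta$. For $p$ in the grid $P=\{0,\delta,2\delta,\dots,1\}$, put
\[
w_0=1/\delta,\qquad w_{1/3}=w_{2/3}=27,\qquad w_p=\delta^2\ \text{ otherwise}.
\]
Each node $j$ gets three bidders: a \emph{node bidder} $j$, a \emph{setter} $j'$, and a \emph{helper} $j''$. The types are as follows, and all unlisted values are zero.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|ll}
edge item, for $(i,j)\in E$ & $v_j=9$ & $v_i=3$\\
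menu item $p$ of $j$, for $p\in P$ & $v_j=w_p$ & $v_{j'}=pw_p$\\
anchor of $j$ & $v_{j'}=\delta^{-3}$ & $v_{j''}=\delta^{-3}-\delta^{-1}$
\end{tabular}
\end{center}
We call the menu items $0$, $1/3$ and $2/3$ the \emph{gift}, the \emph{floor} and the \emph{ceiling}. The other menu items are \emph{small}; their values to $j$ sum to at most $\delta$. Add all-zero types until $m$ is a power of two, and add bidders who value nothing until there are $n$ bidders. Set $\vmax=2\delta^{-3}$. With $\deg(j)$ the in-degree of $j$, give the node bidder the budget
\[
\rho_j=B_j/m,\qquad\text{where}\quad B_j=9+\deg(j)+\tfrac12\in[9.5,\,11.5].
\]
Every other bidder has per-round budget $\vmax$.

To see the idea, suppose that each setter bids its values and each node bidder $i$ uses the multiplier $(1+\xi_i)/3$. Then menu item $p$ has ratio $p$, and the edge item $(i,j)$ costs $j$ the amount $1+\xi_i$. The budget $B_j$ covers the incoming edge items and the floor exactly when $\sum_i\xi_i\le1/2$. If the sum is clearly larger, greedy stops in the floor and $\theta_j=1/3$. If it is clearly smaller, greedy continues to the ceiling and $\theta_j=2/3$. This is the threshold rule. The small items hardly affect spending, but they make it costly to keep the multiplier away from $\theta_j$. The gift matters only in Section~\ref{sec:roi}.

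\paragraph{Calibrated runs.}
Let $D_j=\{t:|\alpha_{j',t}-1|>\delta\}$ be the set of rounds in which the setter of $j$ misbehaves. Let $\mathcal S$ be the family consisting of $[T]$ and, for all $j\in V$ and $p\in P$, the sets
\[
D_j,\qquad\{t:\alpha_{j,t}>p\},\qquad\{t:\alpha_{j,t}<p\}.
\]
A run is \emph{regular} if
\begin{equation}\label{eq:regular}
\bigl|\omega_e(S)-|S|/m\bigr|\le\delta\tau\qquad\text{for all types $e$ and all $S\in\mathcal S$}.
\end{equation}
Every fluid run is regular. In a regular run, each type has total mass within $\delta\tau$ of $\tau$, and any two types have masses within $2\delta\tau$ of each other on each $S\in\mathcal S$. For node bidder $j$, the normalized cost of buying all lots of ratio at most $z$ is
\[
c_j(z)=\frac1\tau\sum_{k:\ d_k\le zv_k}\omega_kd_k .
\]

\begin{definition}\label{def:calibrated}
Let $K=2000$. A regular run is \emph{calibrated} if the following hold for every node $j$.
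\begin{enumerate}
\item[(a)] Every type $e$ has $\omega_e(D_j)\le K\delta\tau$.
\item[(b)] For $z\in[0,1]$: if $c_j(z)\le B_j-K\delta$ then $\theta_j>z$, and if $c_j(z)>B_j+K\delta$ then $\theta_j\le z$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:cal-budget}
Setters and helpers have nonnegative regret in every run. A regular run in which each of them has regret at most $\tau$ is calibrated.
\end{lemma}

\paragraph{Low regret solves the game.}
The next three lemmas depend on the kind of constraint only through Definition~\ref{def:calibrated} and Lemma~\ref{lem:greedy}. Call a set of rounds \emph{light} if every type has mass $O(\delta\tau)$ in it.

\begin{lemma}\label{lem:range}
In a calibrated run, $1/3-\delta<\theta_j\le2/3+\delta$ for every node $j$.
\end{lemma}

\begin{lemma}\label{lem:stable}
In a calibrated run with $Z_j\le\delta^4\tau$, the set $\{t:|\alpha_{j,t}-\theta_j|>4\delta\}$ is light.
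\end{lemma}

\begin{lemma}\label{lem:decode}
Let $\xi_j$ be the point of $[0,1]$ nearest to $3\theta_j-1$. In a calibrated run with $Z_j\le\delta^4\tau$ for all nodes $j$, the vector $\xi$ is a $\frac1{10}$-equilibrium.
\end{lemma}

Theorem~\ref{thm:budget} follows by taking $n$ to be a large power of $s$, so that the hypotheses of Lemma~\ref{lem:decode} hold with high probability.

\section{Impossibility under ROI Targets}\label{sec:roi}

\begin{theorem}\label{thm:roi}
Theorem~\ref{thm:budget} also holds with value maximizers in place of utility maximizers.
\end{theorem}

\paragraph{Changes to the market.}
We keep the market of Section~\ref{sec:budget}, except that the helper's value for the anchor becomes $\delta^{-3}+\delta^{-1}$. Node bidder $j$ has target $r_j=1/(\delta B_j)$, which is at least $8$, and every other bidder has target $1$.

The gift supplies almost all of $j$'s value, so the ROI constraint acts like the budget $B_j$. On the anchor, the setter loses money whenever it wins, and the helper loses money whenever it wins against a high bid. Together these effects keep the setter's multiplier near $1$. The proofs are in Appendix~\ref{app:roi}.

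\begin{lemma}\label{lem:cal-roi}
In this market, a regular run in which every setter and helper has violation at most $\tau$ is calibrated.
\end{lemma}

\paragraph{Normalizations.}
The proofs of both theorems tolerate any constant factor in the bound $T/n^\varepsilon$. Scaling all values and budgets therefore lets $\vmax$ be any prescribed positive constant. Likewise, dividing $j$'s values by $r_j$ and multiplying its multipliers by $r_j$ preserves all bids, turns its target into $1$, and divides its regret and violation by the constant $r_j$. So Theorem~\ref{thm:roi} holds with all targets equal to $1$, as in the construction of~\cite{ykk}.

\subsection*{Statement on the use of generative AI}
This paper, including its proofs, was written by an AI system.

\begin{thebibliography}{99}\small
\bibitem{ak} S.~Afiouni and C.~Kroer. Convergence of pacing dynamics in second-price auction markets. arXiv:2611.39388, 2026.
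\bibitem{agps} I.~Anagnostides, I.~Gemp, G.~Piliouras, and K.~Spendlove. Tight inapproximability for welfare-maximizing autobidding equilibria. arXiv:2602.09110, 2026.
\bibitem{bg} S.~Balseiro and Y.~Gur. Learning in repeated auctions with budgets: Regret minimization and equilibrium. \emph{Management Science}, 2019.
\bibitem{blm} S.~Balseiro, H.~Lu, and V.~Mirrokni. The best of many worlds: Dual mirror descent for online allocation problems. \emph{Operations Research}, 2023.
\bibitem{ckk} X.~Chen, C.~Kroer, and R.~Kumar. The complexity of pacing for second-price auctions. \emph{Mathematics of Operations Research}, 2024.
\bibitem{cl} X.~Chen and Y.~Li. Constant inapproximability of pacing equilibria in second-price auctions. arXiv:2501.15295, 2025.
\bibitem{conitzer} V.~Conitzer, C.~Kroer, E.~Sodomka, and N.~Stier-Moses. Multiplicative pacing equilibria in auction markets. \emph{Operations Research}, 2022.
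\bibitem{dantzig} G.~B. Dantzig. Discrete-variable extremum problems. \emph{Operations Research}, 1957.
\bibitem{dfhm} A.~Deligkas, J.~Fearnley, A.~Hollender, and T.~Melissourgos. Pure-Circuit: Tight inapproximability for PPAD. \emph{Journal of the ACM}, 2024. arXiv:2209.15149.
\bibitem{gaitonde} J.~Gaitonde, Y.~Li, B.~Light, B.~Lucier, and A.~Slivkins. Budget pacing in repeated auctions: Regret and efficiency without convergence. In \emph{ITCS}, 2023.
\bibitem{lt} J.~Li and P.~Tang. Vulnerabilities of single-round incentive compatibility in auto-bidding: Theory and evidence from ROI-constrained online advertising markets. In \emph{IJCAI}, 2024. arXiv:2210.06107.
\bibitem{liu} Z.~Liu. Tight inapproximability of pacing and throttling equilibria in second-price auctions. arXiv:2608.16682, 2026.
\bibitem{pp} C.~Papadimitriou and B.~Peng. Public goods games in directed networks. In \emph{EC}, 2021. arXiv:2106.00718.
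\bibitem{ykk} Z.~Yang, R.~Kumar, and C.~Kroer. Impossibility of no-regret in multi-agent bidding. arXiv:2610.36666, 2026.
\end{thebibliography}

\appendix

\section{Missing Proof of Section~\ref{sec:greedy}}

\begin{proof}[Proof of Lemma~\ref{lem:greedy}]
For a budget, put $\mu=1/\theta-1$ and $\lambda=1/\theta$. For an ROI target, put $\mu=1/(r\theta-1)$ and $\lambda=1/(\theta-1/r)$. In both cases $0\le\mu\le3$, $\lambda\ge1$, and
\[
f_k-\mu a_k=\lambda(\theta v_k-d_k)\qquad\text{for every lot }k.
\]
The first lot $k$ after the prefix $y$ does not fit and has ratio $\theta$, so $\mu(b-a(y))\le\mu\omega_ka_k=\omega_kf_k\le\vmax$. Moreover, $y$ contains every lot of ratio below $\theta$ and none of ratio above $\theta$, so $(y_k-x_k)(\theta v_k-d_k)\ge0$ for all $k$. The sum in the lemma is therefore at most
\[
\lambda\sum_k\omega_k(y_k-x_k)(\theta v_k-d_k)
=\bigl(f(y)-f(x)\bigr)+\mu\bigl(a(x)-b\bigr)+\mu\bigl(b-a(y)\bigr)\le Z.\qedhere
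\]
\end{proof}

\section{Missing Proofs of Section~\ref{sec:budget}}\label{app:budget}

\subsection{Proof of Lemma~\ref{lem:cal-budget}}

All prices are at most $\vmax$, so the budget of a setter or helper never binds. Its regret is thus
\[
\sum_k\omega_k\bigl[(v_k-d_k)_+-x_k(v_k-d_k)\bigr]\ \ge\ \sum_k\omega_k(1-x_k)(v_k-d_k)_+\ \ge\ 0 .
\]
Let $e$ be the anchor of $j$, and let $t\in D_j$, so that $\alpha_{j',t}<1-\delta$. On the lot $(e,t)$, the setter has $v_k-d_k\ge\delta^{-1}$, and the helper has $v_k-d_k\ge\delta^{-2}-\delta^{-1}\ge\delta^{-1}$. Their shares sum to at most $1$. Hence
\[
\delta^{-1}\omega_e(D_j)\le\regret_{j'}+\regret_{j''}\le2\tau .
\]
By regularity, every type has mass at most $4\delta\tau$ in $D_j$, which gives (a). Part (b) follows from~\eqref{eq:cutoff}, because the lots of ratio at most $z$ are feasible exactly when $c_j(z)\le B_j$.\qed

\subsection{Proof of Lemma~\ref{lem:range}}

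We record two facts about a calibrated run, which we also use below.
\begin{enumerate}
\item[(i)] The set $D_j$ is light. In a round $t\notin D_j$, menu item $p$ has ratio $p\alpha_{j',t}$ for bidder $j$, and this is within $p\delta$ of $p$.
\item[(ii)] For $z\le1$, the gift, the small items, and all lots in a given light set of rounds together contribute $O(\delta)$ to $c_j(z)$. Indeed, the gift has price zero, and any other lot counted in $c_j(z)$ costs at most its value. The small items have total value at most $\delta$, and the floor, ceiling and edge items have total value at most $78$.
\end{enumerate}

Take $z=1/3-\delta$. By (i), no floor or ceiling lot outside $D_j$ is counted in $c_j(z)$. The edge items have total value at most $2\cdot9+2\cdot3=24$ to $j$, and a counted lot costs at most a third of its value. By (ii), $c_j(z)\le8+O(\delta)\le B_j-K\delta$, so $\theta_j>z$.

Now take $z=2/3+\delta$. By (i), every ceiling lot outside $D_j$ is counted, at a price of at least $18(1-\delta)$. Hence $c_j(z)\ge18-O(\delta)>B_j+K\delta$, so $\theta_j\le z$.\qed

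\subsection{Proof of Lemma~\ref{lem:stable}}

By Lemma~\ref{lem:range}, Lemma~\ref{lem:greedy} applies to bidder $j$, and there is a $p\in P$ with $\theta_j+2\delta\le p<\theta_j+3\delta$. Let $e$ be menu item $p$ of $j$, and let $S=\{t:\alpha_{j,t}>p+\delta\}\in\mathcal S$.

For $t\in S\setminus D_j$, the lot $k=(e,t)$ has ratio in $[p-\delta,p+\delta]$. This ratio is below $\alpha_{j,t}$ and at least $\theta_j+\delta$. So if the lot has positive mass, then $x_k=1$, $y_k=0$, and $|\theta_jv_k-d_k|\ge\delta w_p\ge\delta^3$. Lemma~\ref{lem:greedy} gives
\[
\omega_e(S\setminus D_j)\le Z_j/\delta^3\le\delta\tau .
\]
Since $D_j$ is light, $\omega_e(S)=O(\delta\tau)$. By regularity, $S$ is light. It contains every round with $\alpha_{j,t}>\theta_j+4\delta$.

For the rounds with $\alpha_{j,t}<\theta_j-4\delta$, take $\theta_j-3\delta<p\le\theta_j-2\delta$ and $S=\{t:\alpha_{j,t}<p-\delta\}$. The same argument applies, now with $x_k=0$ and $y_k=1$.\qed

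\subsection{Proof of Lemma~\ref{lem:decode}}

Fix a node $j$ and a level $z\in[1/3+\delta,\,2/3-\delta]$. Remove the rounds in $D_j$, and the rounds in which one of the at most four neighbors $i$ of $j$ has $|\alpha_{i,t}-\theta_i|>4\delta$. By Lemma~\ref{lem:stable} the removed set is light, so each type keeps mass $(1+O(\delta))\tau$. In each remaining round, Lemma~\ref{lem:range} gives $3\alpha_{i,t}=1+\xi_i+O(\delta)$ for every neighbor $i$. The lots of such a round enter $c_j(z)$ as follows.
\begin{itemize}
\item By (i), the floor is counted, at price $9+O(\delta)$, and the ceiling is not.
\item An edge item $(i,j)$ has price $3\alpha_{i,t}=1+\xi_i+O(\delta)<3\le9z$, so it is counted.
\item An edge item $(j,i)$ has price $9\alpha_{i,t}\ge3-O(\delta)>2\ge3z$, so it is not counted.
\end{itemize}
By (ii), all other lots contribute $O(\delta)$. Therefore
\[
c_j(z)=9+\sum_{(i,j)\in E}(1+\xi_i)+O(\delta)=B_j+\Bigl(\sum_{(i,j)\in E}\xi_i-\frac12\Bigr)+O(\delta).
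\]
If the sum of the $\xi_i$ exceeds $\frac12+\frac1{10}$, then Definition~\ref{def:calibrated}(b) at $z=1/3+\delta$ gives $\xi_j\le3\delta$. If it is below $\frac12-\frac1{10}$, then the same condition at $z=2/3-\delta$ gives $\xi_j\ge1-3\delta$.\qed

\subsection{Proof of Theorem~\ref{thm:budget}}

From now on $\delta$ is fixed, and the asymptotic notation may depend on $\delta$ and $q$. Suppose that the conclusion fails for $\mathcal A$. Given a threshold game as in Fact~\ref{fact:threshold}, add isolated nodes to make $s$ larger than a suitable constant. Build the market with
\[
n=s^{\lceil6/\varepsilon\rceil}\ge\max\{3s,N_0\},\qquad T=\lceil q(n)\rceil=\Omega(s^6).
\]
Then $m=O(s)$, $|\mathcal S|=O(s)$, and every bidder has expected regret and expected violation at most $T/s^6$. We simulate $\mathcal A$, compute the cutoffs by sorting, and output the vector $\xi$ of Lemma~\ref{lem:decode}. This takes time polynomial in $s$, and $F$ can be sampled exactly because $m$ is a power of two.

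\paragraph{The run is likely to be calibrated.}
In the stochastic setting, whether $t$ belongs to a set $S\in\mathcal S$ is decided before the item of round $t$ is drawn. Hence
\[
\omega_e(S)-|S|/m=\sum_{t=1}^T\mathbb I[t\in S]\,\bigl(\omega_{(e,t)}-1/m\bigr)
\]
is a sum of martingale differences, with variance at most $\tau$. By Chebyshev's inequality and a union bound, \eqref{eq:regular} fails with probability at most $m|\mathcal S|/(\delta^2\tau)=O(s^3/T)=O(s^{-3})$. In the fluid setting it never fails.

The regrets of the $2s$ setters and helpers are nonnegative. By Markov's inequality, the probability that any of them exceeds $\tau$ is at most $2sm/s^6=O(s^{-4})$. So, by Lemma~\ref{lem:cal-budget}, the event $G$ that the run is calibrated satisfies $\Pr[G^c]=O(s^{-3})$.

\paragraph{All $Z_j$ are likely to be small.}
For a node $j$, we have $Z_j\ge-\vmax T$ always. On $G$ we have $Z_j\ge0$, by Lemmas~\ref{lem:range} and~\ref{lem:greedy}. Thus $Z_j\mathbb I_G$ is nonnegative, and
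\[
\E[Z_j\mathbb I_G]\le\E[Z_j]+\vmax T\Pr[G^c]\le4T/s^6+\vmax+O(T/s^3)=O(T/s^3).
\]
By Markov's inequality, $\Pr[G\text{ and }Z_j>\delta^4\tau]=O(m/s^3)=O(s^{-2})$. A union bound over the $s$ nodes shows that the hypotheses of Lemma~\ref{lem:decode} hold with probability $1-O(1/s)\ge2/3$. In that event the output is a $\frac1{10}$-equilibrium. By Fact~\ref{fact:threshold}, this contradicts the complexity assumption.\qed

\section{Missing Proofs of Section~\ref{sec:roi}}\label{app:roi}

\subsection{Proof of Lemma~\ref{lem:cal-roi}}

\paragraph{Condition (a).}
The setter and the helper have target $1$. Their multipliers therefore exceed $1$, and their load on a lot is its price minus its value. Let $e$ be the anchor of $j$, and let $Y$ be the total mass of it that the setter receives. Each unit of this mass has load at least $\delta^{-1}$. The setter's menu items have values summing to at most $28$ and masses at most $2\tau$, so they contribute load at least $-56\tau$. Hence $\delta^{-1}Y-56\tau\le\viol_{j'}\le\tau$, that is, $Y\le57\delta\tau$.

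The rest of the anchor goes to the helper, who values nothing else. Its load per unit is $(\alpha_{j',t}-1)\delta^{-3}-\delta^{-1}$. The first term is always positive, and it exceeds $\delta^{-2}$ for $t\in D_j$. Hence
\[
\delta^{-2}\bigl(\omega_e(D_j)-Y\bigr)-2\delta^{-1}\tau\le\viol_{j''}\le\tau ,
\]
which gives $\omega_e(D_j)\le60\delta\tau$. By regularity, every type has mass at most $62\delta\tau$ in $D_j$.

\paragraph{Condition (b).}
Let $U\tau$ be the total value to $j$ of the lots of ratio at most $z$. These include all gift lots, whose total value is within $\tau$ of $\tau/\delta$. The other types have values summing to at most $79$ and masses at most $2\tau$. So $|U-1/\delta|\le159$. The set is feasible exactly when $c_j(z)\le U/r_j=\delta B_jU$, and
\[
|\delta B_jU-B_j|\le159\,B_j\,\delta\le K\delta .
\]
Now apply~\eqref{eq:cutoff}.\qed

\subsection{Proof of Theorem~\ref{thm:roi}}

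Since $r_j\ge8$, Lemma~\ref{lem:greedy} is available for every node bidder, and Lemmas~\ref{lem:range}--\ref{lem:decode} hold with the same proofs. Repeat the proof of Theorem~\ref{thm:budget} with one change. To bound $\Pr[G^c]$, apply Markov's inequality to the violations of the setters and helpers, which are nonnegative by definition, and use Lemma~\ref{lem:cal-roi} in place of Lemma~\ref{lem:cal-budget}.\qed

\end{document}
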